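\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}{Problem}
\renewcommand{\theprob}{\Alph{prob}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\kk{\mathfrak k}\def\p{\mathfrak p}
\def\fa{\mathfrak a}\def\fl{\mathfrak l}\def\s{\mathfrak s}
\def\e{\mathfrak e}\def\f{\mathfrak f}
\def\fsl{\mathfrak{sl}}\def\so{\mathfrak{so}}\def\su{\mathfrak{su}}
\def\fsp{\mathfrak{sp}}\def\spin{\mathfrak{spin}}
\def\R{\mathbb R}\def\C{\mathbb C}\def\HH{\mathbb H}\def\D{\mathbb D}
\def\Om{\mathbb O_{\min}}\def\V{\mathcal V}\def\M{\mathcal M}
\def\pr{\operatorname{pr}}\def\ad{\operatorname{ad}}\def\tr{\operatorname{tr}}

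\title[Reductive pairs with discretely decomposable modules]
{Classification of reductive pairs with discretely decomposable restrictions of $(\g,K)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all reductive pairs $(\g,\h)$ for which some infinite-dimensional irreducible $(\g,K)$-module is discretely decomposable under $\h$. This removes the hypothesis that the pair be symmetric from a theorem of Kobayashi and Oshima. The module can always be chosen unitarizable.

We also show that discrete decomposability is equivalent to the vanishing of one quadratic form on the associated variety, whether or not the group is linear. An application is given to tensor products of modules over several different groups.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns the restriction of Harish-Chandra modules to reductive subalgebras. Let $G$ be a connected semisimple Lie group with finite centre, $\theta$ a Cartan involution, and $K=G^\theta$. By a \emph{reductive pair} $(\g,\h)$ we mean that $\h$ is a $\theta$-stable subalgebra of $\g$. Following Kobayashi \cite{K98}, a $(\g,K)$-module is \emph{discretely decomposable under $\h$} if it is an increasing union of $\h$-modules of finite length. For a unitary representation, this property excludes continuous spectrum and makes the branching law a matter of algebra. It is a restrictive property, and the first question is where it occurs at all.

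\begin{prob}\label{A}
For which reductive pairs $(\g,\h)$ is some infinite-dimensional irreducible $(\g,K)$-module discretely decomposable under $\h$?
\end{prob}

Kobayashi and Oshima \cite[Theorem 5.2]{KO} answered this for symmetric pairs. Beyond that case, the results we know of concern particular families. There are examples from dual pairs and from Zuckerman modules \cite{K94}. Duflo, Galina and Vargas \cite{DGV} treated discrete series restricted to $SL(2,\R)$. H.~He \cite{He} studied Klein four symmetric pairs and found the example $(\e_{6(-14)},\so(8,1))$. For complex pairs, the underlying geometry is close to that of the shared orbits of Brylinski--Kostant \cite{BK} and Panyushev \cite{Pa}.

We solve Problem \ref{A} for all reductive pairs, in Theorem \ref{main} for simple $\g$ and in Theorem \ref{tensor} in general. The answer consists of two geometric classes, holomorphic and quaternionic, together with Tables \ref{T1} and \ref{T2}. Among the non-symmetric pairs in these tables are
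\[
(\e_{8(8)},\su(8,1)),\quad(\e_{8(8)},\f_{4(-20)}),\quad(\e_{7(-25)},\so(10,1)),\quad(\fsp(16,\R),\spin(10,1)).
\]

The proof passes through a second question.

\begin{prob}\label{B}
Given a reductive pair, how does one recognize the discretely decomposable modules?
\end{prob}

Kobayashi \cite{K98} showed that the associated variety of such a module projects into the nilpotent cone of $\h_\C$. Kitagawa \cite{Ki} recently proved the converse, which Kobayashi had conjectured, as well as the equivalence with admissibility under a certain compact group. His proof uses a case analysis, partly by computer. It assumes the Schmid--Vilonen comparison of wave front sets with associated varieties, which is known for linear groups. Many of the modules we need live on non-linear groups. Theorem \ref{crit} removes that assumption by a short direct argument, and it replaces nilpotency by a single quadratic equation. This last point is what makes the classification tractable.

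Section \ref{pre} collects known facts. Section \ref{dd} treats Problem \ref{B}. In Section \ref{roots} we turn the quadratic equation into conditions on restricted roots, and in Section \ref{class} we solve them. Section \ref{ten} extends the tensor product theorem of \cite{KO}.

\section{Preliminaries}\label{pre}

Write $\g=\kk+\p$ and $\h=\kk_H+\p_H$ for the Cartan decompositions, and $K_H$ for the analytic subgroup with Lie algebra $\kk_H$. Let $(\ ,\ )$ be a positive multiple of the Killing form, by which we identify $\g_\C$ with its dual. We use the Hermitian inner product $\langle u,v\rangle=-(u,\theta\bar v)$. For $x\in\p_\C$ the adjoint of $\ad x$ is $\ad\bar x$.

Let $\pr\colon\g_\C\to\h_\C$ be the orthogonal projection and $P$ its restriction to $\p_\C$. Put
\[
Q(x)=(Px,Px)\qquad(x\in\p_\C).
\]
Two Cartan involutions preserving $\h$ are conjugate under an automorphism preserving $\h$, so the choice of $\theta$ will not matter.

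The associated variety $\V(X)$ of a $(\g,K)$-module $X$ of finite length is a closed $K_\C$-stable cone of nilpotent elements of $\p_\C$. It is non-zero exactly when $\dim X=\infty$.

\begin{fact}[\cite{K98}]\label{nec}
If $X$ is discretely decomposable under $\h$, then $P(\V(X))$ consists of nilpotent elements.
\end{fact}

For the rest of this section let $\g$ be simple and non-compact. If $\g$ is not of Hermitian type, let $\Om$ be the orbit of highest weight vectors in $\p_\C$. Otherwise $\p_\C=\p_++\p_-$, and we let $\Om$ be the orbit of highest weight vectors in $\p_+$. The minimal non-zero nilpotent $K_\C$-orbits in $\p_\C$ are $\Om$ and its complex conjugate \cite[Proposition 2.2]{KO}. If $\g$ is complex, then $\p_\C\simeq\g$ and $\Om$ becomes the minimal nilpotent orbit of $\g$.

Let $\lambda$ be the highest restricted root of $\g$. We call the restricted roots of length $|\lambda|$ \emph{long}. The set
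\[
\M=\operatorname{Ad}(G)(\g_\lambda\setminus0)=\operatorname{Ad}(K)(\g_\lambda\setminus0)
\]
is the union of the non-zero real nilpotent orbits of least dimension \cite{Ok}. If $E\in\M$ and $|E|^2=2/|\lambda|^2$, then $H_E=[E,-\theta E]$, $E$, $-\theta E$ form an $\fsl_2$-triple. By the Kostant--Sekiguchi correspondence \cite{Se},
\begin{equation}\label{KS}
E-\theta E+\sqrt{-1}\,H_E\ \text{ lies in $\Om$ or in its conjugate.}
\end{equation}

\begin{fact}\label{small}
In each case below, a finite cover of $G$ has an irreducible unitarizable module $X$ with $\V(X)=\Om\cup\{0\}$.
\begin{enumerate}
\item $\g$ is of Hermitian type (a highest weight module; see \cite{MO}).
\item $\g=\fsl(n,\R)$ or $\fsl(n,\C)$ (a constituent of $L^2$ of the projective space).
\item $\g$ is complex, not of type $A$ (the quotient by the Joseph ideal; see \cite[\S5]{KO}).
\item $\g$ is exceptional and split, or is $\e_{6(2)}$, $\e_{7(-5)}$ or $\e_{8(-24)}$ (a minimal representation \cite{To,Vo}).
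\item $\g=\fsp(p,q)$ (a Zuckerman module; see \cite[\S4]{KO}).
\end{enumerate}
For $\g=\so(p,q)$ with $p,q\ge3$, we have $\p_\C=\C^p\otimes\C^q$, and the unitarizable Zuckerman module $A_{\mathfrak q}(0)$ with Levi factor $\so(2)\oplus\so(p-2,q)$ has associated variety
\begin{equation}\label{Zp}
\{u\otimes v:(u,u)=0\}.
\end{equation}
\end{fact}

The last assertion is a case of the formula $\V(A_{\mathfrak q}(0))=K_\C\cdot(\mathfrak u\cap\p_\C)$; see \cite{K98}.

We normalize the Dynkin index of a module so that the standard module of $\fsl_k$ has index one.

\begin{fact}[\cite{Dy}]\label{dyn}
For complex simple Lie algebras the following hold.
\begin{enumerate}
\item The irreducible modules of index one are the standard modules of $\fsl_k$ and $\fsp_k$ and their duals. Those of index two are the standard module of $\so_k$ $(k\ge5)$, the $8$-dimensional spin modules of $\so_7$ and $\so_8$, and the $7$-dimensional module of $G_2$.
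\item The index of a simple subalgebra is a positive integer. If it is one, the long root vectors of the subalgebra are long root vectors of the ambient algebra, for compatible Cartan subalgebras.
\item There are no embeddings $B_5\subset E_6$, $D_7\subset E_7$ or $B_2\subset G_2$. The subalgebras $F_4\subset E_6$ and $A_2\subset G_2$ are unique up to conjugacy.
\end{enumerate}
\end{fact}

\section{Discrete Decomposability}\label{dd}

Let $K'$ be the identity component of the normalizer of $\p_H$ in $K$. An element $\xi\in\kk'$ orthogonal to $[\p_H,\p_H]$ centralizes $\p_H$, because $([\xi,a],b)=(\xi,[a,b])$. Hence
\[
\kk'=[\p_H,\p_H]\oplus\mathfrak c,\qquad\mathfrak c=\text{the centralizer of $\p_H$ in $\kk$}.
\]

The next lemma uses vectors of minimal length, an idea of Kempf and Ness \cite{KN}.

\begin{lem}\label{key}
For a closed $K_\C$-stable set $Z$ of nilpotent elements of $\p_\C$, the following are equivalent.
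\begin{enumerate}
\item[(i)] $Q$ vanishes on $Z$.
\item[(ii)] The closure of every $K'_\C$-orbit in $Z$ contains $0$.
\item[(iii)] $P(Z)$ consists of nilpotent elements.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P$ is $K'_\C$-equivariant, (ii) implies (iii), and (iii) clearly implies (i).

Assume (i). Differentiating along $K_\C$ gives $(Px,[\xi,x])=0$ for $x\in Z$ and $\xi\in\kk_\C$. This is the first identity below, and a second differentiation gives the other:
\begin{equation}\label{diff}
[x,Px]=0,\qquad[[\xi,x],Px]+[x,P[\xi,x]]=0.
\end{equation}
Now let $x$ have minimal length in the closure of a $K'_\C$-orbit in $Z$. We must show that $x=0$. Minimality gives $[x,\bar x]\perp\kk'$. Hence, for $a\in\p_{H,\C}$,
\begin{equation}\label{bal}
|[\bar x,a]|^2-|[x,a]|^2=([x,\bar x],[a,\bar a])=0.
\end{equation}
By \eqref{diff} and \eqref{bal}, $Px$ commutes with $\bar x$. Since $\bar x$ is nilpotent, it lies in $[\bar x,\g_\C]$ and so is orthogonal to its centralizer. Thus $|Px|^2=(Px,\bar x)=0$.

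Next take $a\in\p_{H,\C}$, and put $\xi=[\bar x,a]$ and $b=P[x,\xi]$. As $Px=0$, the second identity in \eqref{diff} gives $[x,b]=0$. Then $[\bar x,b]=0$ by \eqref{bal}. Therefore
\[
|b|^2=\langle[x,\xi],b\rangle=\langle\xi,[\bar x,b]\rangle=0,\qquad
|\xi|^2=\langle[x,\xi],a\rangle=\langle b,a\rangle=0.
\]
So $\bar x$ and $x$ centralize $\p_H$, and $[x,\bar x]\in\mathfrak c_\C$. Being orthogonal to $\kk'$, this bracket is zero. Thus $\ad x$ is normal and nilpotent, and $x=0$.
\end{proof}

\begin{thm}\label{crit}
Let $(\g,\h)$ be a reductive pair and $X$ a $(\g,K)$-module of finite length. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is discretely decomposable under $\h$.
\item[(ii)] $P(\V(X))$ consists of nilpotent elements.
\item[(iii)] $Q$ vanishes on $\V(X)$.
\item[(iv)] Every irreducible $K'$-module has finite multiplicity in $X$.
\end{enumerate}
\end{thm}

Under the assumption recalled in the introduction, the equivalence of (i), (ii) and (iv) is due to Kitagawa \cite{Ki}. Given Lemma \ref{key}, the steps below are standard; compare \cite{K98,K21}.

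\begin{proof}
Fact \ref{nec} and Lemma \ref{key} give (i) $\Rightarrow$ (ii) $\Leftrightarrow$ (iii).

(iii) $\Rightarrow$ (iv). By Lemma \ref{key}, the homogeneous elements of positive degree in $S(\p_\C)^{K'}$ vanish on $\V(X)$. They therefore act nilpotently on $\operatorname{gr}X$, formed with a $K$-stable good filtration. By Hilbert's finiteness theorem, $S(\p_\C)^{K'}$ is a finitely generated algebra, and each $K'$-isotypic component of $\operatorname{gr}X$ is a finitely generated module over it. So these components are finite-dimensional.

(iv) $\Rightarrow$ (i). Put $\h_n=[\p_H,\p_H]+\p_H$ and $\fl=\h_n\oplus\mathfrak c$, so that $\h_n\subset\h\subset\fl$. Every finitely generated $(\fl,K')$-submodule of $X$ is admissible, hence of finite length \cite[Chapter VII]{KV}. An irreducible $(\fl,K')$-module is the outer product of an irreducible $\h_n$-module and a finite-dimensional $\mathfrak c$-module. It thus has finite length under $\h_n$, and a fortiori under $\h$.
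\end{proof}

\begin{de}
Let $\g$ be simple and non-compact. We say that $\h$ \emph{satisfies} (Q) if $Q$ vanishes on $\Om$.
\end{de}

Since $Q$ is real, it then vanishes on the conjugate of $\Om$ as well.

\begin{prop}\label{red}
Let $\g$ be simple and non-compact.
\begin{enumerate}
\item If an infinite-dimensional $(\g,K)$-module of finite length is discretely decomposable under $\h$, then $\h$ satisfies {\rm(Q)}.
\item $\h$ satisfies {\rm(Q)} if and only if its centre lies in $\kk$ and each of its non-compact simple ideals satisfies {\rm(Q)}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The associated variety contains $\Om$ or its conjugate.

(2) By Lemma \ref{key}, (Q) means that $P(\Om)$ consists of nilpotent elements. An element of $\h_\C$ is nilpotent exactly when its central component is zero and its simple components are nilpotent. Finally, $\Om$ and its conjugate span $\p_\C$.
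\end{proof}

In particular, for each symmetric pair in \cite[Table 1]{KO}, all non-compact simple ideals of the subalgebra satisfy (Q). We use this freely.

\section{Restricted Roots}\label{roots}

In this section $\g$ and $\h$ are both simple and non-compact. Choose maximal abelian subspaces $\fa_H\subset\p_H$ and $\fa\subset\p$ with $\fa_H\subset\fa$. Let $\mu$ be the highest restricted root of $\h$ and $Y\in\fa_H$ its coroot. Write $\g(i)$ for the eigenspaces of $\ad Y$, and put
\[
m=\dim\p_H,\quad\ell=\dim\fa_H,\quad d=\dim\h_\mu,\quad r=\frac{|\lambda|^2}{|\mu|^2}=\frac{|Y|^2}{|\lambda^\vee|^2}.
\]
The spaces $\h_{\pm\mu}$ generate a subalgebra $\s\simeq\so(d+1,1)$. We have $d=1$ except in these cases:
\[
\begin{array}{c|cccccc}
\h&\text{complex}&\fsp(k,l)&\su^*(2k)&\so(k,1)&\f_{4(-20)}&\e_{6(-26)}\\\hline
d&2&3&4&k-1&7&8
\end{array}
\]

Part (1) of the next lemma is a form of the wave front condition of \cite{Ki} for the minimal orbits.

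\begin{lem}\label{root}
Suppose that $\h$ satisfies {\rm(Q)}, and let $E\in\M$.
\begin{enumerate}
\item If $E\perp\h$, then $[\h,E]=0$.
\item If $E$ has weight $\nu\ne0$ under $\fa_H$, then $|\pr E|^2=|\nu|^2|E|^2/|\lambda|^2$.
\item Every long root of $(\g,\fa)$ restricts to zero or to a root of $(\h,\fa_H)$. The eigenvalues of $\ad Y$ lie in $\{0,\pm1,\pm2\}$, and $\g(2)$ is the $\mu$-weight space of $\fa_H$ in $\g$.
\end{enumerate}
\end{lem}

\begin{proof}
For $E\in\M$ with $|E|^2=2/|\lambda|^2$, the vanishing of $Q$ at \eqref{KS} gives
\begin{equation}\label{conf}
|PH_E|=|P(E-\theta E)|.
\end{equation}

(1) Let $a\in\p_H$ and $E_t=e^{t\ad a}E\in\M\cap\h^\perp$. After rescaling, \eqref{conf} gives $[E_t,\theta E_t]\perp a$, so $|E_t|$ is constant. Since $\ad a$ is symmetric, $[a,E]=0$. The space $\p_H$ generates $\h$.

(2) Normalize $E$ as above. The element $PH_E$ centralizes $\fa_H$, so it lies in $\fa_H$. Also $(H_E,a)=\nu(a)|E|^2$ for $a\in\fa_H$. Hence the square of \eqref{conf} reads $|\nu|^2|E|^4=2|\pr E|^2$.

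(3) The first assertion follows from (2). All roots of $(\g,\fa)$ lie in the convex hull of the long ones. So all $\fa_H$-weights of $\g$ lie in the convex hull of the roots of $\h$, on which $Y$ attains its maximum $2$ only at $\mu$. The eigenvalues are integers by $\fsl_2$-theory.
\end{proof}

\begin{lem}\label{count}
Suppose that $\h$ satisfies {\rm(Q)}.
\begin{enumerate}
\item If $\g(2)$ has an orthonormal basis in $\M$, or is irreducible under the centralizer $Z_K(Y)$, then $\dim\g(2)=rd$.
\item If all restricted roots of $\g$ are long, then $m/\ell=\dim\p/\dim\fa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The projection $\g(2)\to\h_\mu$ has trace $d$. Sum the identity $|\pr E|^2=|E|^2/r$ over the basis, or average it over a $Z_K(Y)$-orbit.

(2) Write the Killing form as $c(\ ,\ )$. Sum Lemma \ref{root}(2) over an orthonormal basis of each root space of $\g$ on which $\fa_H$ acts non-trivially. The result is $2(m-\ell)|\lambda|^2=c\ell$. The same identity holds for $\h=\g$, and the claim follows.
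\end{proof}

For classical $\g$ we shall combine this with the following description of small modules.

\begin{lem}\label{mod}
Let $V$ be a non-trivial irreducible finite-dimensional real $\h$-module on which the eigenvalues of $Y$ lie in $\{0,\pm1\}$. Let $N$ be the multiplicity of the eigenvalue $1$.
\begin{enumerate}
\item If $d=1$, then $N$ is the index of $V_\C$.
\item If $d=2$, then $V$ is a complex-linear module of index $N/2$.
\item If $d\ge3$, then $(\h,V)$ is one of the following:
\begin{itemize}
\item $\fsp(k,l)$ on $\HH^{k+l}$, or $\su^*(2k)$ on $\HH^k$ or its dual, with $N=4$;
\item $\so(d+1,1)$ on a real spin module, with $N=8$ for $5\le d\le8$, $N=16$ for $d=9$, and $N>2d$ for $d\ge10$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
The index is half the trace of the square of the coroot of a long root. For $d=1$, $Y$ is such a coroot. For $d=2$, it is the sum of such coroots in the two ideals of $\h_\C$, so only one ideal acts on each constituent of $V_\C$. This gives (1) and (2).

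For $\fsp(k,l)$, $\su^*(2k)$ and $\so(d+1,1)$, the element $Y$ is, in the usual coordinates,
\[
(1,1,0,\dots,0),\qquad(1,1,0,\dots,0,-1,-1),\qquad(2,0,\dots,0).
\]
The non-zero dominant weights $\Lambda$ with $\Lambda(Y)\le1$ give the stated modules. On a spin module $N$ is half the real dimension. For $\f_{4(-20)}$, $Y$ is the coroot of a short root, and has eigenvalue $2$ on every non-trivial module. The algebra $\e_{6(-26)}$ contains $\f_{4(-20)}$ with the same $Y$.
\end{proof}

\section{Classification}\label{class}

Throughout this section $\g$ is simple and non-compact.

\begin{de}
The subalgebra $\h$ is of \emph{holomorphic type} if $\g$ is of Hermitian type and $\p_H$ is stable under the complex structure $J$ of $\p$. It is of \emph{quaternionic type} if $\kk$ has an ideal $\su(2)$ that acts on $\p$ as the imaginary quaternions and preserves $\p_H$.
\end{de}

These conditions say that $H/K_H$ is a complex, respectively quaternionic, totally geodesic submanifold of $G/K$. For the classification of such submanifolds see \cite{Sa,Ih} and \cite{Ta}.

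\begin{thm}[classification]\label{main}
Let $(\g,\h)$ be a reductive pair with $\g$ simple and non-compact. The following are equivalent.
\begin{enumerate}
\item[(i)] For some finite cover of $G$, some infinite-dimensional irreducible $(\g,K)$-module is discretely decomposable under $\h$.
\item[(i$'$)] The same holds with a unitarizable module.
\item[(ii)] $Q$ vanishes on $\Om$.
\item[(iii)] The centre of $\h$ lies in $\kk$, and each non-compact simple ideal of $\h$ has one of these properties:
\begin{enumerate}
\item[(a)] it equals $\g$;
\item[(b)] it is of holomorphic type;
\item[(c)] it is of quaternionic type;
\item[(d)] up to an automorphism of $\g$, it appears in Table \ref{T1} or Table \ref{T2}.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$\g$&simple ideal\\\hline
$\fsl(n,\R)$&$\fsp(\frac n2,\R)$, $\fsl(\frac n2,\C)$, $\fsp(\frac n4,\C)$, $\su^*(\frac n2)$, $\spin(9,1)$ $(n=16)$\\
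$\fsl(n,\C)$&$\fsp(\frac n2,\C)$, $\su^*(n)$\\
$\fsp(n,\R)$&$\fsp(k,\C)$ $(2k\le n)$, $\fsp(k,l)$ $(2k+2l\le n)$,\\
&$\spin(6,1)$ $(n\ge8)$, $\spin(10,1)$ $(n\ge16)$\\
$\su(p,q)$&$\fsp(k,l)$ $(2k\le p,\ 2l\le q)$, $\spin(6,1)$ $(p,q\ge4)$\\
$\so^*(2n)$&$\spin(6,1)$ $(n\ge4)$\\
$\fsp(n,\C)$&$\fsp(k,\C)$ $(k<n)$, $\fsp(k,l)$ $(k+l\le n)$\\
$\fsp(p,q)$&$\fsp(k,l)$ $(k\le p,\ l\le q)$\\
$\so(n,2)$, $n\ge3$&$\so(n,1)$\\
$\so(p,q)$, $p,q\ge3$&$\so(p,k)$ $(k<q)$, $\su(\frac p2,k)$ $(2k\le q)$, $\fsp(\frac p4,k)$ $(4k\le q)$,\\
&$\spin(4,3)$ $(p=4\le q)$, $\spin(8,1)$ $(p=8\le q)$,\\
&$\g_{2(2)}$ $(p\le4,\ p+q\ge7)$\\
$\so(n,\C)$, $n\ge7$&$\so(n-1,\C)$, $\so(n-1,1)$, $\g_2^\C$ $(n=7,8)$,\\
&$\spin(7,\C)$ and $\spin(7,1)$ $(n=8,9)$
\end{tabular}
\medskip
\caption{Classical $\g$}\label{T1}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$\g$&simple ideal $(k=1,2,3)$\\\hline
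$\g_{2(2)}$&$\fsl(3,\R)$, $\su(2,1)$\\
$\f_{4(4)}$&$\so(5,k)$\\
$\f_{4(-20)}$&$\so(8,1)$\\
$\e_{6(6)}$&$\su^*(6)$, $\f_{4(4)}$\\
$\e_{6(2)}$&$\so(6,k)$, $\su(4,1)$, $\so^*(10)$\\
$\e_{6(-14)}$&$\so(8,1)$, $\f_{4(-20)}$\\
$\e_{7(7)}$&$\su(5,1)$, $\so^*(10)$, $\so^*(12)$, $\e_{6(2)}$\\
$\e_{7(-5)}$&$\so(8,k)$, $\su(6,1)$, $\f_{4(-20)}$, $\e_{6(-14)}$\\
$\e_{7(-25)}$&$\so(10,1)$\\
$\e_{8(8)}$&$\su(8,1)$, $\f_{4(-20)}$, $\e_{6(-14)}$, $\e_{7(-5)}$\\
$\e_{8(-24)}$&$\so(12,k)$\\
$\g_2^\C$&$\fsl(3,\C)$\\
$\f_4^\C$&$\so(8,\C)$, $\so(9,\C)$, $\so(8,1)$, $\f_{4(-20)}$\\
$\e_6^\C$&$\f_4^\C$, $\e_{6(-26)}$
\end{tabular}
\medskip
\caption{Exceptional $\g$}\label{T2}
\end{table}

\begin{rem}
The tables are to be read as follows. The classes (a)--(d) overlap.
\begin{enumerate}
\item In Table \ref{T1}, the standard module of $\g$ is the sum of a trivial module and one copy of the standard module of the subalgebra, or of its spin module where we write $\spin$. For $\so(n-1,1)\subset\so(n,\C)$ this copy is complexified. The row $\so(p,q)$ is also to be read with $p$ and $q$ interchanged.
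\item The entries $\so(8,1)\subset\e_{6(-14)}$ and $\so(10,1)\subset\e_{7(-25)}$ lie in the standard subalgebras $\so(8,2)$ and $\so(10,2)$.
\item Every other entry of Table \ref{T2} stands for \emph{all} subalgebras of that isomorphism type and of Dynkin index one. For complex $\g$ we mean complex subalgebras of index one and their real forms. Every entry occurs.
\end{enumerate}
\end{rem}

The equivalence of (ii) and (iii) takes up the next six lemmas. In all of them $\h\ne\g$ is simple and non-compact, and we keep the notation of Section \ref{roots}. For classical $\g$, let $V$ be the standard module over $\D=\R,\C$ or $\HH$, and put $\delta=\dim_\R\D$. Write $V=V'\oplus V^\h$ with $V'=\h V$. Let $V_i$ be the eigenspaces of $Y$, and put $N=\dim_\R V_1$.

\begin{lem}\label{types}
Subalgebras of holomorphic or quaternionic type satisfy {\rm(Q)}.
\end{lem}

\begin{proof}
In the first case $P$ preserves the isotropic space $\p_+$. In the second, $\p_\C=W\otimes\C^2$ and $\Om$ consists of tensors $w\otimes v$. The map $P$ commutes with $\su(2)$, so it preserves the isotropic space $W\otimes v$.
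\end{proof}

\begin{lem}\label{typeA}
For $\g=\fsl(n,\D)$ with $n\ge3$, and for $\g=\so(n,1)$, the subalgebras satisfying {\rm(Q)} are those of Table \ref{T1}. In particular there are none for $\su^*(2n)$ and $\so(n,1)$.
\end{lem}

\begin{proof}
Assume (Q). For $\so(n,1)$, Lemma \ref{count}(2) forces $\p_H=\p$.

Let $\g=\fsl(n,\D)$. A rank one map $V'\to V^\h$ would contradict Lemma \ref{root}(1), so $V^\h=0$. By Lemma \ref{root}(3), the eigenvalues of $Y$ on $V$ lie in $\{0,\pm1\}$, and then $\dim_\D V_1=r$. The space $\g(2)=\operatorname{Hom}_\D(V_{-1},V_1)$ is a sum of long root spaces. Hence Lemma \ref{count}(1) gives $d=\delta r=N$. By Lemma \ref{mod}, the real module $V$ is the standard module of one of
\[
\fsl(k,\R),\quad\fsp(k,\R),\quad\fsl(k,\C),\quad\fsp(k,\C),\quad\su^*(2k),
\]
or a spin module $\R^{16}$ of $\so(9,1)$. The commutants are $\R,\R,\C,\C,\HH,\R$ respectively, and must contain $\D$. This gives the table.

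Conversely, in each case $K_H$ is transitive on the unit sphere of $V$. So the representation of $G$ on $L^2$ of the projective space has finite $K_H$-multiplicities. Now apply Theorem \ref{crit} and Proposition \ref{red}(1).
\end{proof}

\begin{lem}\label{typeC}
Let $\g$ be of Hermitian type, or $\fsp(n,\C)$, or $\fsp(p,q)$. A subalgebra not of holomorphic type satisfies {\rm(Q)} if and only if it appears in the tables.
\end{lem}

\begin{proof}
Assume (Q). The restricted root system of $\g$ has type $C$ or $BC$, with long roots $\pm\gamma_i$. Let $a$ be the multiplicity of $\frac12(\gamma_i\pm\gamma_j)$, and take $Y$ dominant. Then $\gamma_1(Y)=2$, and all $\gamma_i(Y)$ are even because $\frac12(\gamma_1-\gamma_i)(Y)$ is an integer. Hence $Y=\gamma_1^\vee+\dots+\gamma_r^\vee$.

\emph{Step 1.} We claim that
\begin{equation}\label{dar}
d=1+ar/2\ge2.
\end{equation}
For $\fsp(n,\C)$ and $\fsp(p,q)$ we have $a=2$ and $a=4$ (by convention in rank one). The space $\g(2)$ consists of the complex symmetric, respectively quaternionic skew-Hermitian, matrices of size $r$. It is irreducible under $Z_K(Y)$, so Lemma \ref{count}(1) gives \eqref{dar}.

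Let $\g$ be of Hermitian type. We use the following standard structure \cite{Sa}. The space $\g(2)$ is a simple Euclidean Jordan algebra of rank $r$ and Peirce constant $a$, and the inner product is proportional to the trace form. The primitive idempotents lie in $\M$, and the unit $\mathbf1$ satisfies $JY=\pm(\mathbf1-\theta\mathbf1)$. For a spectral decomposition $u=\sum t_ic_i$ we have $[u,-\theta u]=\sum t_i^2H_{c_i}$, where the $H_{c_i}$ are linearly independent with sum $Y$.

If $u\in\h_\mu$ and $|u|=|\mathbf1|$, then $[u,-\theta u]=Y$, so all $t_i=\pm1$. Suppose that $d=1$. Lemma \ref{root}(2) gives $\tr(uc)=\pm1$ for every primitive idempotent $c$. These idempotents form a connected set, so $u=\pm\mathbf1$. Then $JY\in\p_H$, and $\h$ is of holomorphic type since $K_H$ is irreducible on $\p_H$.

Therefore $d\ge2$. The trace is an odd, integer-valued function on a connected sphere in $\h_\mu$, so it vanishes on $\h_\mu$. In particular $r$ is even. The traceless part of $\g(2)$ has dimension $(r-1)(1+ar/2)$ and is irreducible under the automorphism group. The traceless part of $c$ has squared length $(1-1/r)|c|^2$. Averaging Lemma \ref{root}(2) over all $c$ gives
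\[
\frac{d\,(1-1/r)}{(r-1)(1+ar/2)}=\frac1r,
\]
which is \eqref{dar}.

\emph{Step 2.} Let $\g=\so(n,2)$, $\e_{6(-14)}$ or $\e_{7(-25)}$, so that $a=n-2$, $6$ or $8$. Then $r=2$ and $d=a+1$, and $\h_\mu$ is the whole traceless part of $\g(2)$. So $\s$ is the standard $\so(a+2,1)$ in the subalgebra $\so(a+2,2)$ generated by $\g(\pm2)$.

For $\so(n,2)$ we have $\p_H\cap J\p_H=0$, so $m\le n$ and $\h=\s$. In the other two cases $d=7$ or $9$. Thus $\h=\s$, or $\h=\f_{4(-20)}\subset\e_{6(-14)}$. The latter is a symmetric pair by Fact \ref{dyn}(3), and it occurs in \cite[Table 1]{KO}.

\emph{Step 3.} Let $\g=\fsp(n,\R)$, $\su(p,q)$, $\so^*(2n)$, $\fsp(n,\C)$ or $\fsp(p,q)$. Here $a=\delta$, so $N=ar=2d-2$. The real module $V'$ is self-dual. By Lemma \ref{mod}, only four possibilities remain:
\[
\begin{array}{c|c|c|l}
\h&V'&\text{commutant}&\text{invariant form over the commutant}\\\hline
\fsp(k,\C)&\C^{2k}&\C&\text{symplectic}\\
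\fsp(k,l)&\HH^{k+l}&\HH&\text{Hermitian}\\
\so(6,1)&\HH^4&\HH&\text{skew-Hermitian}\\
\so(10,1)&\R^{32}&\R&\text{symplectic}
\end{array}
\]
By Schur's lemma, the $\D$-structure and the form on $V'$ are obtained from these by restriction of scalars. So the block subalgebra of $\g$ attached to $V'$ is a member of one of the following chains, each of which starts with $\h$:
\begin{gather*}
\fsp(k,\C)\subset\fsp(2k,\R),\qquad\fsp(k,l)\subset\fsp(k+l,\C),\\
\fsp(k,l)\subset\su(2k,2l)\subset\fsp(2k+2l,\R),\\
\so(6,1)\subset\so^*(8)\subset\su(4,4)\subset\fsp(8,\R),\qquad\so(10,1)\subset\fsp(16,\R).
\end{gather*}
These are the entries of Table \ref{T1}.

\emph{Step 4: the converse.} Let $\h\subset\fl\subset\g$, and suppose that the projection to $\fl_\C$ sends $\Om$ into the closure of the corresponding orbit of $\fl$. Then (Q) for $(\fl,\h)$ implies (Q) for $(\g,\h)$.

For the algebras of Step 3, $\Om$ consists of matrices of rank one, or of skew matrices of rank two for $\so^*(2n)$. The projections to block subalgebras and to $\su(p,q)\subset\fsp(p+q,\R)$ take submatrices. The projection to $\so^*(2n)\subset\su(n,n)$ takes the skew part. So all these have the stated property.

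The projection to $\so(a+2,2)$ in Step 2 has it too. It is the Peirce projection onto the top eigenspace of a one-parameter subgroup of $K_\C$ on $\p_+$, and so preserves the closed cone of elements of rank at most one.

This reduces every entry but one to $\h=\fl$ or to a symmetric pair in \cite[Table 1]{KO}; here we use $\so^*(8)\simeq\so(6,2)$. The exception is $\so(10,1)\subset\fsp(16,\R)$. There $v\mapsto Q(v\otimes v)$ is a $Spin(10,\C)$-invariant quartic on a half-spin module. This module has a dense orbit \cite{Ig}, so the quartic is zero.
\end{proof}

\begin{lem}\label{typeD}
For $\g=\so(p,q)$ with $p,q\ge3$, and for $\g=\so(n,\C)$ with $n\ge7$, the subalgebras satisfying {\rm(Q)} are those of Table \ref{T1}. For each entry in the row $\so(p,q)$, the form $Q$ vanishes on \eqref{Zp}, and the centralizer of $\h$ in $\g$ is compact.
\end{lem}

\begin{proof}
We identify $\g$ with $\Lambda^2V$. Then $\M$ consists of the $u\wedge v$ with $u,v$ spanning an isotropic plane. Assume (Q). The space $V'$ contains an isotropic vector $v\neq0$. An isotropic $u\ne0$ in $V^\h$ would make $u\wedge v$ contradict Lemma \ref{root}(1). Thus $V^\h$ is definite if $\D=\R$, and has dimension at most one if $\D=\C$. In the real case we may take it negative definite.

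By Lemma \ref{root}(3), the two largest eigenvalues of $Y$ on $V$ are $(2,0)$ or $(1,1)$.

\emph{Case $(2,0)$.} Here $\g(1)=0$, so $\h=\s$. The module $V'\otimes_\D\C$ is irreducible, with $2$ as a simple eigenvalue of $Y$. It is therefore the standard module of $\so(d+2,\C)$, unless $d=2$ and it has dimension three. That exception is not self-conjugate, which excludes it for $\D=\R$, and it is too small for $\D=\C$.

For $\D=\R$ we get $\h=\so(V')=\so(p,1)$. For $\D=\C$ we have $r=2$, and $\g(2)\simeq\C^{n-2}$ is irreducible under $Z_K(Y)$. So $d=n-2$ by Lemma \ref{count}(1), and $\h=\so(n-1,1)$.

\emph{Case $(1,1)$.} Here $\dim_\D V_1=2r$, and $\g(2)=\Lambda^2V_1$ is a sum of long root spaces. Hence $d=\delta(2r-1)$ and $N=d+\delta$. If $d\ge3$, Lemma \ref{mod} leaves $\fsp(k,l)$ and $\spin(8,1)$ for $\D=\R$, and $\spin(7,1)$ for $\D=\C$.

If $d\le2$, then $d=\delta$ by parity, and $V'\otimes_\D\C$ is an orthogonal module of index two. When $\D=\C$, its linear and antilinear parts are each orthogonal modules. No orthogonal module has index one, so we may assume that $V'$ is linear.

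If $V'\otimes_\D\C$ is irreducible, Fact \ref{dyn}(1) gives $\h=\so(V')$, or $\spin(4,3)$, $\spin(7,\C)$, $\g_{2(2)}$ or $\g_2^\C$. Otherwise it is $U\oplus U^*$ with $U$ of index one. Suppose that $U$ is defined over $\D$. It then gives an isotropic submodule of $V'$, and $\h$ acts trivially on $\Lambda^2U$ by Lemma \ref{root}(1). So $V'$ is split of dimension four, and $V^\h$ contains an isotropic vector, a contradiction. Hence $\D=\R$ and $\h=\su(k,l)$.

Together with the condition on $V^\h$, this gives the table.

\emph{The converse.} Let $\g=\so(p,q)$ and let $V'$ have signature $(p,k)$. In each entry $K_H$ is transitive on $S^{p-1}\times S^{k-1}$, up to sign if $k=1$. This gives the polynomial identity
\[
Q(u\otimes v)=c\,(u,u)(v',v'),
\]
where $v'$ is the component of $v$ in $\C^k$. So $Q$ vanishes on \eqref{Zp}, which contains $\Om$. The centralizer of $\h$ embeds in $\so(V^\h)\oplus\fsp(1)$.

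Let $\g=\so(n,\C)$. The first two entries are in \cite[Table 1]{KO}. In the others $K_H$ is $G_2$ or $Spin(7)$, which is transitive on the orthonormal $2$-frames of $\R^7$ or $\R^8$. So $Q(u\wedge v)$ is a multiple of the Gram determinant of the components of $u,v$ in $V'$. This determinant vanishes when $u,v$ span an isotropic plane, since $\dim V^\h\le1$.
\end{proof}

For the remaining exceptional algebras we use the Casimir operator on $S^2\p$, as in the Kostant--Lichtenstein description of highest weight orbits \cite{Li}. Let $g^\vee$ and $h^\vee$ be the dual Coxeter numbers of the simple ideals of $\g_\C$ and $\h_\C$. Normalize $(\ ,\ )$ so that the long roots of $\g_\C$ have squared length $2$. Let $j$ be the index in $\g_\C$ of a simple ideal of $\h_\C$, and put
\[
\kappa=h^\vee/j,\qquad n=\dim\p.
\]
If $\g$ is complex, $j$ is the sum of the indices in the two ideals of $\g_\C$. It is then even unless $\h$ is complex.

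Identify $S^2\p$ with the symmetric operators on $\p$, and put $t(A)=\sum_i\ad\xi_i\,A\,\ad\xi_i$ for an orthonormal basis $\xi_i$ of $\kk$. The Casimir operators of $\kk$ on $\p$ and of $\kk_H$ on $\p_H$ are $g^\vee$ and $\kappa$. Since $P\ad(\xi)P=\ad(\pr\xi)$ on $\p_H$, we obtain
\begin{equation}\label{cas}
t(1)=-g^\vee,\qquad\tr t=ng^\vee/2,\qquad|P|^2=m,\qquad\langle tP,P\rangle=-\kappa m.
\end{equation}
Let $\beta$ be the highest weight of $\p_\C$. The tensors $x\otimes x$ with $x\in\Om$ span the irreducible summand $V_{2\beta}$ of $S^2\p_\C$, on which $t=|\beta|^2$. Thus (Q) holds if and only if the component $P_{\rm top}$ of $P$ in $V_{2\beta}$ is zero.

\begin{lem}\label{exc1}
Let $\g$ be $\g_{2(2)}$, $\f_{4(-20)}$, $\e_{6(6)}$, $\e_{6(-26)}$, $\e_{7(7)}$, $\e_{8(8)}$, or a complex exceptional algebra. The subalgebras satisfying {\rm(Q)} are those of Table \ref{T2}.
\end{lem}

\begin{proof}
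For the algebras in the array below, $S^2\p_\C=\C\oplus U\oplus V_{2\beta}$ with $U$ irreducible. The eigenvalue $-u$ of $t$ on $U$ is determined by the trace in \eqref{cas}. The scalar component of $P$ has squared length $m^2/n$, so \eqref{cas} gives
\[
(u+|\beta|^2)\,|P_{\rm top}|^2=m\bigl(u+(g^\vee-u)m/n-\kappa\bigr).
\]
Hence (Q) is \emph{equivalent} to the equation in the last column, whose constant term is $u$.
\begin{equation}\label{arr}
\begin{array}{c|ccccc|l}
\g&n&g^\vee&\dim U&\dim V_{2\beta}&|\beta|^2&\\\hline
\e_{6(6)}&42&12&308&594&2&\kappa=3+3m/14\\
\e_{7(7)}&70&18&720&1764&2&\kappa=4+m/5\\
\e_{8(8)}&128&30&1820&6435&2&\kappa=6+3m/16\\
\f_{4(-20)}&16&9&9&126&1&\kappa=5+m/4\\
\g_2^\C&14&4&27&77&1&\kappa=5/3+m/6\\
\f_4^\C&52&9&324&1053&1&\kappa=5/2+m/8\\
\e_6^\C&78&12&650&2430&1&\kappa=3+3m/26
\end{array}
\end{equation}

In type $E$ we also have Lemma \ref{count}(2). The ratio $m/\ell$ takes the following values:
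\begin{itemize}
\item $\frac k2+1$, $2k+1$, $k+1$ for $\fsl(k,\R)$, $\su^*(2k)$, $\fsp(k,\R)$;
\item $p$, $2p$, $4p$ for $\so(p,q)$, $\su(p,q)$, $\fsp(p,q)$ with $p\ge q$;
\item $2k-2$ or $2k$ for $\so^*(2k)$, as $k$ is even or odd;
\item the Coxeter number plus one for complex $\h$;
\item $4$ for $\g_{2(2)}$; $7$ for $\f_{4(4)},\e_{6(6)}$; $10$ for $\e_{6(2)},\e_{7(7)}$; $13$ for $\e_{6(-26)}$; $16$ for $\f_{4(-20)},\e_{6(-14)},\e_{7(-5)},\e_{8(8)}$; $18$ for $\e_{7(-25)}$; $28$ for $\e_{8(-24)}$.
\end{itemize}
The rank of a simple ideal of $\h_\C$ is at most that of a simple ideal of $\g_\C$. This leaves short lists of candidates.

For $\e_{6(6)}$ we need $m/\ell=7$. The candidates are $\su^*(6)$, $\so(7,k)$, $\fsp(6,\R)$, $\f_{4(4)}$, and the complex algebras of Coxeter number $6$. The equation $\kappa=3+3\ell/2$ leaves $\su^*(6)$, $\f_{4(4)}$ and $\so(7,4)$, with $j=1$. The last is excluded by Fact \ref{dyn}(3).

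For $\e_{7(7)}$ we need $m/\ell=10$. The candidates are $\su(5,k)$, $\so(10,k)$, $\so^*(10)$, $\so^*(12)$ and $\e_{6(2)}$. The equation $\kappa=4+2\ell$ leaves the last three, $\su(5,1)$ and $\so(10,4)$, with $j=1$. Fact \ref{dyn}(3) excludes $\so(10,4)$.

For $\e_{8(8)}$ we need $m/\ell=16$. The candidates are $\so(16,1)$, $\fsp(4,k)$, $\su(8,1)$, $\f_{4(-20)}$, $\e_{6(-14)}$ and $\e_{7(-5)}$. The equation $\kappa=6+3\ell$ leaves the last four, with $j=1$.

For $\e_6^\C$ we need $m/\ell=13$. The candidates are $\e_{6(-26)}$ and the complex algebras $B_6$, $C_6$, $F_4$. The equation leaves $\e_{6(-26)}$ with $j=2$ and $\f_4^\C$ with $j=1$. For $\e_{6(-26)}$ (where $\ell\le2$), $\e_7^\C$ and $\e_8^\C$, the ratios $13$, $19$ and $31$ allow no proper subalgebra.

In the other three rows we solve the equation directly among the algebras of rank at most four. For $\f_{4(-20)}$ we have $\ell=1$ and $h^\vee\ge6$, which leaves $\so(8,1)$ with $j=1$. For $\f_4^\C$ the complex solutions are $D_4$ and $B_4$ with $j=1$. The others need $4h^\vee\ge20+m$, and are $\so(8,1)$ and $\f_{4(-20)}$ with $j=2$. For $\g_2^\C$ the only solution is $\fsl(3,\C)$ with $j=1$.

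All these subalgebras exist. Apart from $A_2\subset G_2$ and $\su(8,1)$, they arise from chains of symmetric pairs, such as
\[
\su(5,1),\ \so^*(10)\subset\so^*(12)\subset\e_{7(7)},\qquad
\f_{4(-20)}\subset\e_{6(-14)}\subset\e_{7(-5)}\subset\e_{8(8)}.
\]
For $\su(8,1)$, write $\e_8^\C=\fsl_9\oplus\Lambda^3\C^9\oplus\Lambda^6\C^9$. The involution defined by $\operatorname{diag}(-1,\dots,-1,1)$ has a fixed algebra of dimension $64+28+28=120$. So it is a Cartan involution for $\e_{8(8)}$, and on $\fsl_9$ for $\su(8,1)$.

Finally let $\g=\g_{2(2)}$. Suppose that $\h=\fsl(2,\R)$ or $\fsl(2,\C)$ satisfies (Q). By Lemma \ref{root}(3), three long roots with sum zero take the values $2,0,-2$ on $Y$. A short root then takes the value $2/3$, which is impossible. The other proper simple subalgebras are real forms of $A_2$. By the case of $\g_2^\C$, the projection to $A_2$ sends the complex minimal orbit to nilpotent elements. That orbit contains $\Om$, so (Q) holds.
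\end{proof}

\begin{lem}\label{exc2}
Let $\g=\f_{4(4)}$, $\e_{6(2)}$, $\e_{7(-5)}$ or $\e_{8(-24)}$. A subalgebra not of quaternionic type satisfies {\rm(Q)} if and only if it appears in Table \ref{T2}.
\end{lem}

\begin{proof}
Put $e=1,2,4,8$ respectively. Then $\kk=\kk_0\oplus\su(2)$ and $\p_\C=W\otimes\C^2$. Here $\dim W=6e+8$, $g^\vee=3e+6$, and $\kk_0$ has index one and dual Coxeter number $2e+2$. The irreducible decomposition of $S^2\p_\C$ is
\[
\C\ \oplus\ \Lambda^2_0W\ \oplus\ (\kk_{0,\C}\otimes S^2\C^2)\ \oplus\ V_{2\beta}.
\]
On each summand $t$ is half the Casimir operator minus $g^\vee$. This gives the first, third and fourth of the eigenvalues
\[
-g^\vee,\qquad-2,\qquad-(e+2),\qquad2,
\]
and the trace in \eqref{cas} gives the second.

Let $I_1,I_2,I_3\in\su(2)$ act on $\p$ as the quaternion units, and define $s$ by $\sum_a|PI_aP|^2=sm$. Then $0\le s\le3$, and $s=3$ exactly for quaternionic type. The $\su(2)$-invariant part of $P$ is $\frac14(P-\sum I_aPI_a)$, of squared length $(1+s)m/4$. Since $n=4(g^\vee-2)$, the identities \eqref{cas} give
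\[
4(e+4)|P_{\rm top}|^2=m\bigl(m+8+e(3-s)-4\kappa\bigr).
\]
So (Q) is equivalent to
\begin{equation}\label{quat}
4\kappa-m-8=e(3-s).
\end{equation}
For $s<3$ this requires $\Delta:=4h^\vee-m-8>0$. The non-compact simple algebras with $\Delta>0$ are listed below, where $p\ge5$ and $k\le3$ for $\so(p,k)$, and $p\ge3$ for $\su(p,1)$.
\[
\begin{array}{c|ccccc}
\h&\so(p,k)&\su(p,1)&\so^*(10)&\so^*(12)&\su^*(6)\\\hline
\Delta&(p-4)(4-k)&2p-4&4&2&2\\
s&k-1&1&1&1&0
\end{array}
\]
\[
\begin{array}{c|cccc}
\h&\f_{4(-20)}&\e_{6(-14)}&\e_{6(-26)}&\e_{7(-25)}\\\hline
\Delta&12&8&14&10\\
s&0&1&0&1
\end{array}
\]

We verify the values of $s$, assuming $j=1$ for the non-zero ones. Let $\varphi\colon\kk_H\to\su(2)$ be the projection, which is a homomorphism. Its transpose is $\pr|_{\su(2)}$, whose image is the ideal $(\ker\varphi)^\perp$. In the entries with $s=0$, the algebra $\kk_H$ is simple of dimension greater than three. So $\varphi=0$, whatever $j$ is.

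In the other entries $\p_{H,\C}$ contains a long root vector $x$ of $\h_\C$. By Fact \ref{dyn}(2) and \cite[Lemma 2.3]{KO}, $x\in\Om$, so $x=w\otimes v$. Thus $Ix=\sqrt{-1}\,x$ for some unit imaginary quaternion $I$, and $PIP$ has the eigenvalue $\sqrt{-1}$.

If $\h$ is of Hermitian type, $(\ker\varphi)^\perp$ must be the centre of $\kk_H$. Then $PIP=f(I)J_H$ for all $I$, where $f$ is linear and $J_H$ is the complex structure of $\p_H$. On unit quaternions $|f|\le1$, and equality is attained. Hence $s=1$.

If $\h=\so(p,3)$, then $(\ker\varphi)^\perp=\so(3)$, and $\pr|_{\su(2)}$ is a multiple of an isomorphism. So each $PI_aP$ has the eigenvalues $0,\pm\sqrt{-1}$ on $\C^p\otimes\C^3$, with equal multiplicities. Hence $s=2$.

Now we solve \eqref{quat}. If $j\ge2$, we need $\Delta>2h^\vee$, so $\h=\so(p,1)$ and $s=0$. As $p\le16$, we get $j=2$ and $p=3e+10$, and the rank is then too large. If $j=1$, the solutions are
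\begin{gather*}
\so(e+4,k),\quad\su(e+2,1),\quad\so^*(12)\ (e=1),\\
\so^*(10)\ (e=2),\quad\f_{4(-20)}\text{ and }\e_{6(-14)}\ (e=4).
\end{gather*}
The rank excludes $\so^*(12)$ and $\su(10,1)$.

There is also no $\su(3,1)$ of index one in $\f_{4(4)}$. By Fact \ref{dyn}(2), its complexification would be a root subalgebra $A_3\subset D_4$. The $26$-dimensional module, which is real, would contain $\Lambda^2\C^4$ exactly once. But $\Lambda^2\C^4$ is quaternionic for $\su(3,1)\simeq\so^*(6)$.

The remaining solutions exist inside the subalgebras $\so(e+4,4)\subset\g$, $\so^*(10)\subset\e_{6(2)}$, and $\su(6,2),\e_{6(-14)}\subset\e_{7(-5)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i$'$) implies (i), and (i) implies (ii) by Proposition \ref{red}(1). Up to the isomorphisms in low rank, Lemmas \ref{typeA}--\ref{exc2} cover every non-compact simple $\g$. Together with Lemma \ref{types} and Proposition \ref{red}(2), they show that (ii) and (iii) are equivalent.

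Assume (ii). By Theorem \ref{crit}, it suffices to find an infinite-dimensional irreducible unitarizable $X$ such that $Q$ vanishes on $\V(X)$. If $\p_H=0$ or $\h=\g$, any such module will do.

Otherwise $\g$ is of Hermitian type or appears in the tables. If $\g=\so(p,q)$ with $p,q\ge3$, Lemma \ref{typeD} shows that $\h$ has only one non-compact ideal. It also shows that the module with associated variety \eqref{Zp} works, after interchanging $p$ and $q$ if necessary. If $\g=\f_{4(-20)}$, then $\h$ is the symmetric subalgebra $\so(8,1)$, and \cite[Corollary 5.8]{KO} applies. In all other cases Fact \ref{small} provides $X$ with $\V(X)=\Om\cup\{0\}$.
\end{proof}

For several exceptional algebras the computation also gives an explicit answer to Problem \ref{B}.

\begin{cor}
Let $\g$ be one of the seven algebras in \eqref{arr}. Let $\h$ satisfy the conditions of Theorem \ref{main}, with $0\ne\p_H\ne\p$. An infinite-dimensional irreducible $(\g,K)$-module $X$ is discretely decomposable under $\h$ if and only if $\V(X)=\Om\cup\{0\}$.
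\end{cor}

\begin{proof}
The operator $P$ is neither traceless nor scalar, so it generates the $K_\C$-module $\C\oplus U$. Hence $Q$ vanishes on $K_\C\cdot x$ exactly when $x\otimes x\in V_{2\beta}$. By \cite{Li}, this means that $x\in\Om\cup\{0\}$.
\end{proof}

\section{Discretely Decomposable Tensor Products}\label{ten}

Let $\g=\g_1\oplus\dots\oplus\g_k$ be a sum of simple ideals, with projections $\pi_i$. An irreducible $(\g,K)$-module has the form $X=X_1\boxtimes\dots\boxtimes X_k$. Its restriction to $\h$ is the tensor product of the pull-backs of the $X_i$. For $k=2$ and $\h$ the diagonal in $\g_1\oplus\g_1$, part (2) below is \cite[Theorem 6.1]{KO}.

\begin{thm}\label{tensor}
Let $(\g,\h)$ be a reductive pair.
\begin{enumerate}
\item Some infinite-dimensional irreducible module of a finite cover of $G$ is discretely decomposable under $\h$ if and only if $(\g_i,\pi_i(\h))$ satisfies the conditions of Theorem \ref{main} for some non-compact $\g_i$.
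\item The module $X$ is discretely decomposable under $\h$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] Each $X_i$ is discretely decomposable under $\pi_i(\h)$.
\item[(b)] Let $\h_0$ be a non-compact simple ideal of $\h$ for which the set
\[
S=\{i:\pi_i(\h_0)\ne0,\ \dim X_i=\infty\}
\]
has at least two elements. Then $\h_0$ and the $\g_i$ $(i\in S)$ are of Hermitian type. Moreover, their complex structures can be chosen so that, for all $i\in S$, the map $\pi_i|_{\h_0}$ is holomorphic and $X_i$ is a highest weight module.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
We have $\V(X)=\prod\V(X_i)$. Apply Theorem \ref{crit} to $X$, and to each $X_i$ regarded as a $\g$-module. This shows that (a) is necessary. Part (1) follows, since for the converse we may take all factors but one to be trivial.

Assume (a). The projection to the centre of $\h_\C$ vanishes on each $\V(X_i)$, hence on $\V(X)$. Nilpotency can be tested in each simple ideal, so we may assume that $\h=\h_0$. Since $Q$ vanishes on each $\V(X_i)$, it vanishes on $\V(X)$ exactly when the spaces
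\[
A_i=P(\operatorname{span}\V(X_i))
\]
are mutually orthogonal for $(\ ,\ )$.

If $i\notin S$, then $A_i=0$. If $i\in S$, the span of $\V(X_i)$ is $\p_{i,\C}$ or $\p_{i,\pm}$. The map $P\colon\p_i\to\p_H$ is onto, because it is the transpose of the injective map $\pi_i|_{\p_H}$. So $A_i$ is a non-zero $K_H$-submodule, and it equals $\p_{H,\C}$ or, if $\h$ is of Hermitian type, $\p_{H,\pm}$.

When $|S|\ge2$, orthogonality therefore means that $A_i=\p_{H,+}$ for all $i\in S$, for one choice of complex structure on $\p_H$. Equivalently, each such $\g_i$ has a complex structure with $\V(X_i)\subset\p_{i,+}$ and $P(\p_{i,+})\subset\p_{H,+}$. The first inclusion says that $X_i$ is a highest weight module \cite[Lemma 3.5]{KO}. The second says that $P|_{\p_i}$, or equivalently its transpose $\pi_i|_{\p_H}$, is complex-linear. This is (b).
\end{proof}

\end{document}
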